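\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\newcommand{\KC}{\mathrm{K}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\DIM}{\mathrm{DIM}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\begin{document}

\title[Dimension Spectra of Curves]{Curves of Constant Dimension\\ and the Dimension Spectra of Simple Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computable curves, effective dimension, dimension spectrum.}

\begin{abstract}
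Every point of a Euclidean space has an effective dimension, which measures the density of its algorithmic information. The dimensions of the points on a curve form the \emph{spectrum} of the curve. The spectrum of a planar line always contains an interval of length one, and J.~S.~Miller asked whether any planar curve consists only of points of dimension $1$. In this paper we determine all spectra of curves. A set $S\subseteq[0,n]$ is the spectrum of a curve in $\IR^n$ if and only if it is analytic and meets $[1,n-1]$, and the curve can always be chosen simple and continuously differentiable. In particular, Miller's question has a positive answer. We also show that the points of dimension $s$ form a path-connected set exactly when $1\le s\le n-1$. Finally, we locate the planar curves of constant dimension on the scales of computability and of smoothness. An oracle computes such a curve, in any of the four senses of Zheng and Rettinger, if and only if it computes the halting problem. Such a curve can be $C^1$, but it cannot be $C^{1,\alpha}$ for any $\alpha>0$.
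\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A curve is the trace of a moving point, and one of the first things to ask about a motion is which points it visits. The question becomes difficult once algorithms are involved. Gu, Lutz and Mayordomo \cite{GLM06} described the points which lie on computable curves of finite length by an effective version of the analyst's traveling salesman theorem. Zheng and Rettinger \cite{ZR12} compared four definitions of a simple computable curve and showed that the resulting classes are \emph{point-separable}, that is, no two of them cover the same points. Further separations were found by McNicholl \cite{McN13}. In all of this work a class of curves is studied through the individual points on its members.

To describe these points without referring back to curves, one needs an invariant of a single point. The main invariant in use is the \emph{effective dimension} $\dim(x)$ of J.~Lutz \cite{Lut03,LM08}. Roughly, $x$ has dimension $s$ if about $sr$ bits are needed to specify it with precision $2^{-r}$. Computable points have dimension $0$, and random points of $\IR^n$ have dimension $n$. All points on computable curves of finite length have dimension at most $1$ \cite{GLM06}, and this fact gives one of the separations in \cite{McN13}. The set $\spec(C)$ of the dimensions of the points of a curve $C$ is called its \emph{spectrum}. Thus a basic problem behind the study of points on curves is to find out which sets are spectra. In other words, what does the mere fact that some points form a curve tell us about the information in them?

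Two kinds of partial answers are known (see the survey \cite{LM20}). The first kind is topological. Lutz and Weihrauch \cite{LW08} observed that the points of dimension less than $1$ form a totally disconnected set, as do the points of dimension greater than $n-1$. They proved that the sets of points with dimension in $[0,1]$ and in $[n-1,n]$ are both path-connected. Turetsky \cite{Tur11} proved that the set $\DIM^1$ of points of dimension exactly $1$ is connected, and that its complement in the plane is not path-connected. These results do not decide whether $\DIM^1$ contains even one curve. For the plane, this question was asked by J.~S.~Miller and is recorded in \cite[Section~4]{KN09}: \emph{is there a continuous planar curve all of whose points have effective dimension exactly $1$?} To our knowledge it has remained open.

The answers of the second kind concern special curves, and for them the answer to Miller's question is negative. Kjos-Hanssen and Nerode \cite{KN09} ruled out the graph of Brownian motion, and N.~Lutz and Stull \cite{LS20} ruled out straight lines. Stull \cite{Stu22} then proved J.~Lutz's conjecture that the spectrum of every planar line contains an interval of length one. Recently, Koul and Nandakumar \cite{KN26} showed that the spectrum of the graph of a polynomial has at least two elements. There is a plausible reason to expect such a spread on every curve. The parameter of a point can be chosen computable or random, and a random parameter should contribute one more unit of dimension.

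We will see that this expectation is false, and we solve the problem completely. \emph{A set $S\subseteq[0,n]$ is the spectrum of a curve in $\IR^n$ if and only if $S$ is analytic and meets the interval $[1,n-1]$} (Theorem~\ref{thm-main}). The same sets arise as the spectra of arbitrary continua and as the spectra of continuously differentiable arcs, which are simple and rectifiable. For example, $\{1\}$, $\{0,1,2\}$ and some non-Borel sets are spectra of planar $C^1$ arcs. The first example answers Miller's question. We also settle the connectivity of all level sets: \emph{the set of points of dimension $s$ is path-connected if and only if $1\le s\le n-1$}, and its topological dimension is $\lfloor\min\{s,n-s\}\rfloor$ (Theorem~\ref{thm-level}).

The argument about random parameters does contain some truth, and we determine where it breaks down. \emph{If a curve can be computed from an oracle which does not compute the halting problem $\emptyset'$, then its spectrum has width at least $1$} (Theorem~\ref{thm-halting}). Here it is enough to compute the curve as a compact set, which is the weakest of the four notions in \cite{ZR12}. On the other hand, $\emptyset'$ computes a planar curve with spectrum $\{1\}$ in the strongest of these senses. There is a similar threshold for smoothness. A planar arc whose derivative is H\"older continuous, with any positive exponent, never has constant dimension (Theorem~\ref{thm-holder}).

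The existence results all come from one construction. We bend a graph, scale by scale, so that it avoids all points with short descriptions. Building an object which avoids everything simple is a known technique, as in Levin's lemma on sequences without simple substrings \cite{DLS08,RU06}. It gives lower bounds on complexity. Our main difficulty is the matching upper bound at \emph{every} point, because each bend depends on the halting problem and adds information to the curve. We overcome it by making the bends strictly local. Then the information that they add at a point can be recovered from a single one of the simple points nearby.

The paper has five further sections. Section~\ref{sec-prelim} recalls computable curves and effective dimension and proves two elementary lemmas. Section~\ref{sec-avoid} contains the construction. In Section~\ref{sec-constant} we apply it to curves of constant dimension and to the level sets. Section~\ref{sec-threshold} establishes the thresholds for computability and smoothness. In the last Section~\ref{sec-main} we characterize the spectra of curves.

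\section{Curves and the Dimensions of Their Points}\label{sec-prelim}

We work in $\IR^n$ with $n\ge2$. The symbol $|\cdot|$ denotes the maximum norm, and $V_\varepsilon(z)$ is the open cube $\{x:|x-z|<\varepsilon\}$. A \emph{curve} is the range of a nonconstant continuous function $f:[0,1]\to\IR^n$, and it is \emph{simple} if $f$ can be chosen injective. A \emph{continuum} is a compact connected set with more than one point. A \emph{$C^1$ arc} is, up to a permutation of the coordinates, the graph of a continuously differentiable function $g:I\to\IR^{n-1}$ on a nondegenerate compact interval $I$. It is a \emph{$C^{1,\alpha}$ arc} if $g'$ is H\"older continuous with exponent $\alpha$. Every $C^1$ arc is a simple curve of finite length.

We use the four notions of computability from \cite{ZR12}, relative to an oracle.

\begin{defi}\label{def-comp}
Let $C$ be a simple curve and let $A\subseteq\IN$. Relative to $A$, the curve $C$ is called
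\begin{enumerate}[(1)]
\item \emph{$K$-computable} if, given $m$, the oracle $A$ computes a finite family of rational open cubes whose union contains $C$ and has Hausdorff distance less than $2^{-m}$ from $C$;
\item \emph{$R$-computable} if $C$ is the range of an $A$-computable function $f:[0,1]\to\IR^n$;
\item \emph{$M$-computable} if this function can be chosen injective;
\item \emph{$N$-computable} if, in addition, the length of $f([0,t])$ is finite and proportional to $t$.
\end{enumerate}
\end{defi}

Each condition implies the preceding one. Condition (1) makes sense for every continuum $X$. We need only the following consequence of it: relative to $A$ one can enumerate the finite families of rational open cubes which cover $X$. Indeed, such a family covers $X$ if and only if it covers the closure of one of the unions in (1).

The prefix-free Kolmogorov complexity of a finite object $w$ is denoted by $\KC(w)$; see \cite{LV08}. The next definition follows \cite{LM08,LM20}. The choice of the norm has no effect on the dimensions.

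\begin{defi}\label{def-dim}
For $x\in\IR^n$ and $r\in\IN$ let $\KC_r(x)=\min\{\KC(q):q\in\IQ^n,\ |q-x|<2^{-r}\}$.
\begin{enumerate}[(1)]
\item The \emph{dimension} and the \emph{strong dimension} of $x$ are
\[
\dim(x)=\liminf_{r\to\infty}\frac{\KC_r(x)}{r},\qquad
\Dim(x)=\limsup_{r\to\infty}\frac{\KC_r(x)}{r}.
\]
\item The \emph{spectrum} of a nonempty set $X\subseteq\IR^n$ is $\spec(X)=\{\dim(x):x\in X\}$. Its \emph{width} is $\sup\spec(X)-\inf\spec(X)$.
\item The \emph{level set} of $s\in[0,n]$ is $\DIM^s=\{x\in\IR^n:\dim(x)=s\}$.
\end{enumerate}
\end{defi}

We write $\fl{x}{r}$ for the point of the grid $2^{-r}\IZ^n$ obtained by rounding down each coordinate of $x$. The following facts are standard.

\begin{enumerate}[(K1)]
\item We have $\sum_w2^{-\KC(w)}\le1$. Hence fewer than $2^u$ objects satisfy $\KC(w)<u$. For rational $u$ these objects can be enumerated, uniformly in $u$.
\item (Coding theorem.) If $\mu\ge0$ is lower semicomputable and $\sum_w\mu(w)\le1$, then $\mu(w)\le c\,2^{-\KC(w)}$ for some constant $c$ and all $w$.
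\item If $y\in2^{-r}\IZ^n$ and $|y-x|\le L2^{-r}$, then $\KC(y)=\KC_r(x)+O(\log r)$, where the constant depends only on $L$ and $n$.
\item Both dimensions are invariant under permutations of the coordinates and under maps $x\mapsto\lambda x+q$ with $\lambda>0$ and $q$ rational. A point with $l$ rational coordinates has strong dimension at most $n-l$.
\end{enumerate}

Since $\KC_r(x)$ is nondecreasing in $r$, both dimensions can be evaluated along the precisions $r=j^2$. Notice also that the sets $\{x:\KC_r(x)<u\}$ are open. In particular, $\dim$ and $\Dim$ are Borel functions.

Our first lemma says that a complex grid point has few simple neighbors on a finer grid. It is a form of the symmetry of information.

\begin{lem}\label{lem-few}
For every integer $L\ge1$ there is a constant $c_L$ with the following property. If $1\le r<r'$, $w\in2^{-r}\IZ^n$ and $u\in\IR$, then the number of points $z\in2^{-r'}\IZ^n$ with $|z-w|\le L2^{-r}$ and $\KC(z)<u$ is at most
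\[
c_L\,(r')^4\,2^{u-\KC(w)}.
\]
\end{lem}

\begin{proof}
For $w\in2^{-r}\IZ^n$ let $\sigma_{r,r'}(w)$ be the sum of $2^{-\KC(z)}$ over all $z\in2^{-r'}\IZ^n$ with $|z-w|\le L2^{-r}$. For other rational points $w$ let $\sigma_{r,r'}(w)=0$. For fixed $r$ and $r'$, each $z$ is counted for at most $(2L+1)^n$ points $w$. Therefore the lower semicomputable function
\[
\mu(w)=(2L+1)^{-n}\sum_{1\le r<r'}\frac{\sigma_{r,r'}(w)}{4r^2(r')^2}
\]
has total sum at most $1$. By (K2), $\sigma_{r,r'}(w)\le c_L(r')^42^{-\KC(w)}$. Every point counted in the lemma contributes more than $2^{-u}$ to $\sigma_{r,r'}(w)$.
\end{proof}

The second lemma turns a pointwise lower bound into a uniform one.

\begin{lem}\label{lem-baire}
Let $X$ be a continuum and let $a<\inf\spec(X)$. There are a continuum $Y\subseteq X$ and a constant $c$ such that $\KC_r(x)\ge ar-c$ for all $x\in Y$ and all $r$.
\end{lem}

\begin{proof}
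The closed sets $\{x\in X:(\forall r)\ \KC_r(x)\ge ar-c\}$, for $c\in\IN$, cover $X$. By the Baire category theorem one of them has nonempty interior in $X$. Every nonempty relatively open subset of a continuum contains a continuum \cite[Corollary~5.5]{Nad92}.
\end{proof}

\section{Graphs Which Avoid Simple Points}\label{sec-avoid}

In this section we prove the technical result on which our existence theorems rest. It is stated for graphs over open subsets of $\IR^k$, because we will need hypersurfaces and other surfaces as well as curves. For a $C^1$ function $f$ we write $\|f\|_t=|f(t)|+\max_i|\partial_if(t)|$.

\begin{thm}\label{thm-graph}
Let $1\le k<n$, $d=n-k$ and $0\le s\le d$. Let $\Omega\subseteq\IR^k$ be open and nonempty, let $h:\Omega\to\IR^d$ be a $C^1$ function, and let $\varepsilon:\Omega\to(0,\infty)$ be continuous. Then there is a $C^1$ function $g:\Omega\to\IR^d$ such that $\|g-h\|_t<\varepsilon(t)$ for all $t\in\Omega$, and
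\[
s\le\dim(x)\le\Dim(x)\le\max\{s,k\}
\]
for every point $x$ on the graph of $g$. If $\Omega=\IR^k$, $h=0$, $\varepsilon$ is constant and $s$ is rational, then $g$ and its partial derivatives can be chosen computable relative to $\emptyset'$.
\end{thm}

All changes of $h$ will be made with one bump function. Let $\psi(u)=1-3u^2+2|u|^3$ for $|u|\le1$ and $\psi(u)=0$ otherwise. Let $\varphi(t)=\psi(t_1)\cdots\psi(t_k)$. This is a nonnegative $C^1$ function which vanishes outside $(-1,1)^k$, and
\begin{equation}\label{eq-bump}
\sum_{v\in\IZ^k}\varphi(t-v)=1,\qquad\sum_{v\in\IZ^k}|\partial_i\varphi(t-v)|\le3 .
\end{equation}

We first remove the noncomputable information from $h$, at least locally. Call $h$ \emph{locally rational} if it maps rational points to rational points and, for each compact cube in $\Omega$, some program computes its exact value at all rational points of that cube.

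\begin{lem}\label{lem-rational}
For $\Omega$, $h$ and $\varepsilon$ as in Theorem~\ref{thm-graph}, there is a locally rational $C^1$ function $h_0$ with $\|h_0-h\|_t<\varepsilon(t)$ for all $t\in\Omega$.
\end{lem}

\begin{proof}
Take a locally finite $C^1$ partition of unity $(\eta_m)_{m\ge1}$ on $\Omega$ with compact supports. Let $\chi_m$ be the sum of those functions $\varphi(2^pt-v)$, $v\in\IZ^k$, whose supports meet $\supp\eta_m$. Then $\chi_m=1$ on $\supp\eta_m$. We choose $p=p(m)$ so large that $\supp\chi_m$ is contained in $\Omega$ and in the $1/m$-neighborhood of $\supp\eta_m$. The supports of the $\chi_m$ then form a locally finite family in $\Omega$.

Polynomials with rational coefficients are dense among the $C^1$ functions on a cube. Hence there are rational polynomial maps $P_m$ with $\|\chi_m(P_m-\eta_mh)\|_t<2^{-m}\varepsilon(t)$ for all $t\in\Omega$. Since $\sum_m\chi_m\eta_mh=h$, the function $h_0=\sum_m\chi_mP_m$ has the required properties.
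\end{proof}

Before the proof of the theorem we explain its strategy. At level $j$ we look at the grid of mesh $2^{-j^2}$ and forbid its points of complexity below roughly $sj^2$. If the graph avoids the forbidden points of one level, then Lemma~\ref{lem-few} leaves only few forbidden points of the next level near it. Since $s\le d$, a small perturbation avoids them as well. This gives the lower bound.

For the upper bound we choose the perturbations by a deterministic rule which looks only at a small neighborhood. To follow the construction near a parameter $t$ up to level $j$, it is then enough to know a stage by which all forbidden points near $t$ have been enumerated. The last of these points tells us such a stage. If it has level $i$, then it costs at most $si^2$ bits. But it also reveals about $i^2$ digits of each coordinate of $t$, so only about $k(j^2-i^2)$ further bits are needed.

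\begin{proof}[Proof of Theorem~\ref{thm-graph}]
By Lemma~\ref{lem-rational}, applied with $\varepsilon/2$, we may assume that $h$ is locally rational.

\medskip\noindent\emph{The levels.}
For $j\ge1$ let
\[
\rho_j=2^{-j^2},\qquad N_j=\rho_j/\rho_{j+1}=2^{2j+1},\qquad\theta_j=\lfloor sj^2\rfloor-\lfloor j^{3/2}\rfloor .
\]
Since $s\le d$ and $(j+1)^{3/2}-j^{3/2}\ge\sqrt j$, we have
\begin{equation}\label{eq-theta}
2^{\theta_{j+1}-\theta_j}\le N_j^d\,2^{2-\sqrt j}.
\end{equation}
A \emph{$j$-cell} is a cube $I=\rho_j(v+[0,1)^k)$ with $v\in\IZ^k$. Its \emph{corner} is $t_I=\rho_jv$, and its \emph{vertices} are the $2^k$ elements of $v+\{0,1\}^k$. The function $g$ will have the form
\[
g=h+\sum_{j\ge1}e_j,\qquad
e_j(t)=\frac{\rho_j}{j^2}\sum_{v\in\IZ^k}a_{j,v}\,\varphi(t/\rho_j-v),
\]
where each coefficient $a_{j,v}$ belongs to $A_j=\{0,1/N_j,\dots,(N_j-1)/N_j\}^d$. On a $j$-cell, $e_j$ depends only on the coefficients at the vertices of that cell. For any choice of the coefficients, (\ref{eq-bump}) gives
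\begin{equation}\label{eq-size}
|e_j(t)|\le\rho_j,\qquad\|e_j\|_t\le4j^{-2}.
\end{equation}
Thus $g$ is a $C^1$ function. Let $g_j=h+\sum_{i<j}e_i$. For a $j$-cell $I\subseteq\Omega$ we define the grid point
\[
w_I=\fl{(t_I,g_j(t_I))}{j^2}.
\]

\medskip\noindent\emph{Starting levels.}
For a cube $W$, let $3W$ be the closed concentric cube with three times its side. Let $W_1,W_2,\dots$ be the maximal half-open dyadic cubes of side at most $1$ with $3W_m\subseteq\Omega$. They form a partition of $\Omega$. By (\ref{eq-size}) there is an integer $L_m\ge4$ such that, for every choice of the coefficients, all $g_j$ are Lipschitz on $W_m$ with constant $L_m-3$. Consequently, if $I\subseteq W_m$ is a $j$-cell and $t\in I$, then
\begin{equation}\label{eq-near}
|(t,g(t))-w_I|\le L_m\rho_j,\qquad
\bigl|\fl{(t,g_{j+1}(t))}{(j+1)^2}-w_I\bigr|\le L_m\rho_j .
\end{equation}
We choose integers $1\le J_1<J_2<\cdots$ so large that the following conditions hold, where $c_{L_m}$ is the constant of Lemma~\ref{lem-few}.
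\begin{enumerate}[(i)]
\item The side of $W_m$ is at least $\rho_{J_m}$, and $\sum_{j\ge J_m}4j^{-2}<\min_{3W_m}\varepsilon$.
\item For all $j\ge J_m$ we have $c_{L_m}(j+1)^8(2^kj^2)^d\,2^{2-\sqrt j}<2^{-k2^k}$.
\item The cubes $W_1,\dots,W_m$, together with programs for $h$ on these cubes, have a description of at most $J_m$ bits.
\end{enumerate}
A $j$-cell is \emph{active} if it is contained in some $W_m$ with $J_m\le j$. There are finitely many active cells at each level.

We say that a point $(t,y)\in\IR^k\times\IR^d$ lies \emph{over} a set $U$ if $t\in U$. The set $F_j$ of \emph{forbidden points of level $j$} consists of all $z\in\rho_j\IZ^n$ which lie over some $W_m$ with $J_m\le j$ and satisfy
\[
\KC(z)<\theta_j-\theta_{J_m}.
\]
The set $F_j$ is finite, and
\begin{equation}\label{eq-cheap}
\KC(z)\le sj^2\qquad\text{for all }z\in F_j .
\end{equation}
We will satisfy, for every $j\ge1$, the requirement
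\[
R_j:\quad w_I\notin F_j\text{ for every active $j$-cell }I .
\]
If $J_m=j$, then no point of $F_j$ lies over $W_m$. So the requirement holds automatically on a cube which has just become active. In particular, $R_1$ holds.

\medskip\noindent\emph{The rule for the coefficients.}
Suppose that $g_j$ is defined. For the moment, regard the coefficients $a_{j,v}$ as independent random variables which are uniformly distributed on $A_j$. For an active $j$-cell $I$, let $B_I$ be the event that
\[
\fl{(t,g_j(t)+e_j(t))}{(j+1)^2}\in F_{j+1}\quad\text{for some }t\in I\cap\rho_{j+1}\IZ^k .
\]
For all other cells let $B_I$ be the empty event. We fix the coefficients by the method of conditional probabilities \cite{AS16}, in a local form.

Divide $\IZ^k$ into its $2^k$ residue classes modulo $2$, taken in a fixed order. Every cell has exactly one vertex in each class. We treat the classes one after the other. For each $v$ in the current class, let $a_{j,v}$ be the lexicographically least $a\in A_j$ which minimizes
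\begin{equation}\label{eq-rule}
\sum_{I\text{ has the vertex }v}\Pr\bigl(B_I\mid\text{the values fixed in earlier classes, and }a_{j,v}=a\bigr).
\end{equation}
This completes the definition of $g$.

If $v$ is not a vertex of an active cell, the rule gives $a_{j,v}=0$. By (i), the support of $e_j$ is therefore contained in the union of the cubes $3W_m$ with $J_m\le j$. Given $t\in\Omega$, let $m$ be least with $t\in3W_m$. Then $\|e_j\|_t=0$ for $j<J_m$, and so $\|g-h\|_t<\varepsilon(t)$ by (\ref{eq-size}) and (i).

\medskip\noindent\emph{The requirements are satisfied.}
Assume $R_j$, and let $I\subseteq W_m$ be an active $j$-cell. Then $\KC(w_I)\ge\theta_j-\theta_{J_m}$. By (\ref{eq-near}), a point of $F_{j+1}$ can cause the event $B_I$ only if it lies over $I$ and within distance $L_m\rho_j$ of $w_I$. By Lemma~\ref{lem-few} and (\ref{eq-theta}), the number of such points is at most
\[
c_{L_m}(j+1)^8\,2^{\theta_{j+1}-\theta_j}\le c_{L_m}(j+1)^8N_j^d\,2^{2-\sqrt j}.
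\]
Let $(t,y)$ be one of them. Some vertex $v$ of $I$ satisfies $\varphi(t/\rho_j-v)\ge2^{-k}$. Fix all coefficients other than $a_{j,v}$. Increasing one coordinate of $a_{j,v}$ by $1/N_j$ increases the corresponding coordinate of $e_j(t)$ by at least $\rho_{j+1}/(2^kj^2)$. Hence at most $(2^kj^2)^d$ of the $N_j^d$ values of $a_{j,v}$ make $g_j(t)+e_j(t)$ round to $y$. Summing over the points $(t,y)$ and using (ii), we obtain
\[
\Pr(B_I)<2^{-k2^k}.
\]

Let $M_l$ be the largest conditional probability of an event $B_I$ after the first $l$ classes have been fixed. For a vertex $v$ of class $l+1$, the average of (\ref{eq-rule}) over $a$ is at most $2^kM_l$. The same bound holds for the minimum of (\ref{eq-rule}), and hence for each of its terms at the chosen value. Since a cell has only one vertex in this class, it follows that $M_{l+1}\le2^kM_l$. Therefore $M_{2^k}<1$. At this point all coefficients are fixed, so none of the events $B_I$ occurs. This proves $R_{j+1}$ on the cubes $W_m$ with $J_m\le j$. On a cube with $J_m=j+1$ it is automatic.

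\medskip\noindent\emph{The lower bound.}
Fix a point $x=(t,g(t))$ with $t\in W_m$. From now on, the constants in $O(\cdot)$ may depend on $x$. For $j\ge J_m$ let $I$ be the $j$-cell which contains $t$. By (\ref{eq-near}) and (K3),
\begin{equation}\label{eq-compare}
\KC_{j^2}(x)=\KC(w_I)+O(\log j).
\end{equation}
By $R_j$ we have $\KC(w_I)\ge\theta_j-\theta_{J_m}=sj^2-O(j^{3/2})$. Hence $\dim(x)\ge s$.

\medskip\noindent\emph{Locality.}
The rule (\ref{eq-rule}) can be applied with arbitrary finite sets $E_i\subseteq\rho_i\IZ^n$ in place of the sets $F_i$, keeping the same active cells. Denote the resulting functions by $g_i^E$. They need not avoid anything. Put $\kappa=2^k+1$ and
\[
U_i=\{t'\in\IR^k:|t'-t|\le2\kappa\rho_i\}.
\]
We claim:
\begin{equation}\label{eq-local}
\begin{gathered}
\text{if $E_{i+1}$ and $F_{i+1}$ have the same points over $U_i$ for all $1\le i<j$,}\\
\text{then $g_j^E=g_j$ on $U_j\cap\Omega$.}
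\end{gathered}
\end{equation}

By induction on $l$, the coefficient $a_{i,v}$ at a vertex of the $l$-th class depends only on the values of $g_i$, and on the points of $F_{i+1}$, over the closed cube of radius $l\rho_i$ around $\rho_iv$. Hence $e_i(t')$ depends only on these data within distance $\kappa\rho_i$ of $t'$. Now suppose that $g_i^E=g_i$ on $U_i\cap\Omega$ and that $E_{i+1}$ agrees with $F_{i+1}$ over $U_i$. Then $g_{i+1}^E=g_{i+1}$ at all points of $\Omega$ within distance $\kappa\rho_i$ of $t$. These include all points of $U_{i+1}\cap\Omega$. Since $g_1^E=g_1=h$, the claim follows by induction.

\medskip\noindent\emph{The upper bound.}
Let $j\ge J_m$ and $I$ be as in (\ref{eq-compare}). Let $\pi_j$ be a string which encodes $j$, the integers $\theta_1,\dots,\theta_j$, and, for every $l$ with $J_l\le j$, the number $J_l$, the cube $W_l$ and the program for $h$ on $W_l$. There are at most $j$ such indices $l$. By (iii),
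\[
\KC(\pi_j)=O(j\log j).
\]
Given $\pi_j$, a fixed algorithm enumerates all pairs $(i,z)$ with $i\le j$ and $z\in F_i$. Let $F_i[\tau]$ be the part of $F_i$ found in $\tau$ steps. From $\pi_j$, $\tau$ and $t_I$ we can compute the exact value of $g_j^E(t_I)$ for $E_i=F_i[\tau]$. Indeed, the rule involves only finitely many active cells, and only rational arithmetic.

Call a pair $(i,z)$ \emph{relevant} if $2\le i\le j$, $z\in F_i$, and $z$ lies over $U_{i-1}$. Notice that $t_I\in U_j$. Thus, by (\ref{eq-local}), if all relevant pairs are enumerated within $\tau$ steps, then $\pi_j$, $\tau$ and $t_I$ determine $w_I$.

If there is no relevant pair, we take $\tau=0$ and obtain
\[
\KC(w_I)\le\KC(\pi_j)+\KC(t_I)+O(1)\le kj^2+O(j\log j).
\]
Otherwise, let $(i,z)$ be the relevant pair which is enumerated last. From $\pi_j$, $i$ and $z$ we compute the step $\tau$ at which it appears. By (\ref{eq-cheap}), $\KC(z)\le si^2$. The point $t_I\in\rho_j\IZ^k$ is within distance $(2\kappa+1)\rho_{i-1}$ of the first $k$ coordinates of $z$. Given $i$, $j$ and $z$, it can therefore be specified by $k(j^2-(i-1)^2)+O(1)$ bits. Altogether,
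\[
\KC(w_I)\le si^2+k(j^2-i^2)+O(j\log j)\le\max\{s,k\}\,j^2+O(j\log j).
\]
In both cases the last bound holds, and (\ref{eq-compare}) gives $\Dim(x)\le\max\{s,k\}$.

\medskip\noindent\emph{The effective case.}
Suppose finally that $\Omega=\IR^k$, $h=0$, $\varepsilon$ is constant and $s$ is rational. Then the $W_m$ are the unit cubes, which we list computably, and $L_m$ can be taken independent of $m$. The sequence $(\theta_j)$ is computable, and $(J_m)$ can be chosen computable. The finite sets $F_j$ are then uniformly computably enumerable, so $\emptyset'$ computes a complete list of each of them. Hence $\emptyset'$ computes all coefficients $a_{j,v}$. By (\ref{eq-size}), the series for $g$ and for its partial derivatives converge effectively.
\end{proof}

\section{Curves of Constant Dimension}\label{sec-constant}

For $k\le s\le n-k$ the two bounds in Theorem~\ref{thm-graph} coincide. Taking $k=1$ and restricting $g$ to a compact interval, we obtain the answer to Miller's question in every Euclidean space.

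\begin{thm}\label{thm-miller}
For every $s\in[1,n-1]$ there is a $C^1$ arc in $\IR^n$ all of whose points satisfy $\dim(x)=\Dim(x)=s$. In particular, there is a simple rectifiable planar curve all of whose points have dimension exactly $1$.\qed
\end{thm}

No other value of $s$ is possible, by \cite{LW08}. The case $k=n-1$ of the construction gives a stronger statement, which we need later. For curves in the plane and the dimension $\dim$, it goes back to Turetsky \cite{Tur11}.

\begin{prop}\label{prop-meet}
Every connected set $X\subseteq\IR^n$ with more than one point contains a point $z$ with $1\le\dim(z)\le\Dim(z)\le n-1$.
\end{prop}

\begin{proof}
After permuting the coordinates, we have points $x,y\in X$ with $x_n<y_n$. Apply Theorem~\ref{thm-graph} with $k=n-1$, $s=1$, $\Omega=\IR^{n-1}$ and the constant functions $h=(x_n+y_n)/2$ and $\varepsilon=(y_n-x_n)/2$. The point $x$ lies below the graph of $g$, and $y$ lies above it. Since $X$ is connected, it meets the graph.
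\end{proof}

Because the tolerance $\varepsilon$ may tend to zero at the boundary of $\Omega$, we can also prescribe a closed part of the curve.

\begin{lem}\label{lem-fill}
Let $1\le s\le n-1$, let $Z$ be a nonempty closed proper subset of $\IR$, and let $h:\IR\to\IR^{n-1}$ be a $C^1$ function. There is a $C^1$ function $g:\IR\to\IR^{n-1}$ which agrees with $h$ on $Z$ and satisfies $\dim(t,g(t))=\Dim(t,g(t))=s$ for all $t\notin Z$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm-graph} with $k=1$, $\Omega=\IR\setminus Z$ and $\varepsilon(t)=\operatorname{dist}(t,Z)^2$, and put $g=h$ on $Z$. Let $e=g-h$. For $t_0\in Z$ we have $|e(t)|\le|t-t_0|^2$ for all $t$, so $e'(t_0)=0$. Then also $|e'(t)|\le|t-t_0|^2$ for all $t$, so $e'$ is continuous at $t_0$.
\end{proof}

We can now describe the level sets.

\begin{thm}\label{thm-level}
Let $s\in[0,n]$.
\begin{enumerate}[(1)]
\item If $1\le s\le n-1$, then any two points of $\DIM^s$ are joined by a $C^1$ arc inside $\DIM^s$. Otherwise $\DIM^s$ is totally disconnected.
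\item The topological dimension of $\DIM^s$ is $m=\lfloor\min\{s,n-s\}\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $1\le s\le n-1$, and let $x,y\in\DIM^s$ be distinct. We may assume that $x_1<y_1$. Apply Lemma~\ref{lem-fill} to $Z=\{x_1,y_1\}$ and to the affine function whose graph passes through $x$ and $y$. The graph of $g$ over $[x_1,y_1]$ is the required arc. The second statement is due to Lutz and Weihrauch, and it also follows from Proposition~\ref{prop-meet}.

(2) The set $\DIM^s$ is not empty (see \cite{LM20}, or Lemma~\ref{lem-pieces} below). If $m\ge1$, then Theorem~\ref{thm-graph} with $k=m$ shows that it contains a homeomorphic copy of $\IR^m$. So its topological dimension is at least $m$.

For the converse, notice that $s<m+1$ or $s>n-m-1$. In the first case choose $\sigma$ with $s<\sigma<m+1$. For every $r_0$, the cubes $V_{2^{-r}}(q)$ with $r\ge r_0$ and $\KC(q)<\sigma r$ cover $\DIM^s$. There are fewer than $2^{\sigma r}$ of them for each $r$. Hence $\DIM^s$ has $(m+1)$-dimensional Hausdorff measure zero. By Szpilrajn's theorem \cite[Theorem~VII.2]{HW41}, such a set has topological dimension at most $m$. In the second case, (K4) shows that every point of $\DIM^s$ has at most $m$ rational coordinates. The set of all points with at most $m$ rational coordinates has topological dimension $m$ \cite[Example~IV.1]{HW41}.
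\end{proof}

The same proof works for the level sets of the strong dimension. In the terminology of \cite{ZR12}, part (1) identifies the points which are reachable by the class of curves with spectrum $\{s\}$. For $1\le s\le n-1$, they are all the points of dimension $s$.

\section{Computable Curves and Smooth Curves}\label{sec-threshold}

The curve of Theorem~\ref{thm-miller} was built with the help of the halting problem, and its derivative is merely continuous. In this section we show that neither feature can be avoided.

The idea for the first result is as follows. Suppose that a continuum is covered by finitely many cubes with simple centers, and that this cover is itself simple. Then we can compute a hyperplane which meets few of the cubes. A point of the continuum on this hyperplane saves one unit of dimension. If the spectrum is too narrow for such a saving, then the cover cannot be simple, and the time needed to find it must be very large.

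\begin{thm}\label{thm-halting}
Let $X\subseteq\IR^n$ be a continuum which is $K$-computable relative to $A$. If the width of $\spec(X)$ is less than $1$, then $A$ computes $\emptyset'$.
\end{thm}

\begin{proof}
Choose rational numbers $a<\inf\spec(X)$, $b>\sup\spec(X)$ and $\eta>0$ such that $\beta=b-1+\eta$ is less than $a$. By Lemma~\ref{lem-baire}, there are a continuum $Y\subseteq X$ and a constant $c$ with
\begin{equation}\label{eq-uniform}
\KC_r(x)\ge ar-c\qquad\text{for all }x\in Y\text{ and all }r.
\end{equation}
Some coordinate projection of $Y$, say the first, contains a rational interval $I$ of length $|I|>0$.

For $m\ge1$ let $P_m$ be the family of all cubes $V_{2^{-r}}(q)$ with $r\ge m$ and $\KC(q)<br$. These families are uniformly computably enumerable. Let $P_m[\tau]$ be the finite part of $P_m$ found in $\tau$ steps. Since $b>\sup\spec(X)$, each $P_m$ covers $X$. By compactness and $K$-computability, there is an $A$-computable function $T$ such that $P_m[T(m)]$ covers $X$ for every $m$. Fix an enumeration of $\emptyset'$. It suffices to show that every sufficiently large $m\in\emptyset'$ is enumerated within $T(m)$ steps.

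Suppose that $m$ is large and enters $\emptyset'$ at a step $\tau>T(m)$. Then $\tau$, and with it the cover $P=P_m[\tau]$ of $X$, can be computed from $m$ without any oracle. Let $\nu_r(t)$ be the number of cubes of radius $2^{-r}$ in $P$ which meet the hyperplane $x_1=t$. By (K1), $\int\nu_r(t)\,dt\le2^{br}2^{1-r}$. Hence the step function $\Phi(t)=\sum_{r\ge m}2^{-\beta r}\nu_r(t)$ satisfies
\[
\int\Phi(t)\,dt\le2\sum_{r\ge m}2^{-\eta r}<|I|,
\]
because $m$ is large. So there is a rational $t\in I$ with $\Phi(t)<1$, and we can find one by a search, given $m$.

Take $x\in Y$ with $x_1=t$, and a cube $V_{2^{-r}}(q)\in P$ which contains $x$. Then $r\ge m$ and $1\le\nu_r(t)<2^{\beta r}$. The center $q$ is determined by $m$, $r$ and the position of this cube among those counted by $\nu_r(t)$. Therefore
\[
\KC_r(x)\le\KC(q)\le\beta r+O(\log r),
\]
with a constant independent of $m$. Since $\beta<a$ and $r\ge m$, this contradicts (\ref{eq-uniform}) for large $m$.
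\end{proof}

The bound $1$ is optimal, since a segment with rational endpoints has spectrum $[0,1]$. Together with the effective part of Theorem~\ref{thm-graph}, we obtain an exact threshold which is the same for all four notions of computability.

\begin{cor}\label{cor-oracle}
For every oracle $A$ the following are equivalent.
\begin{enumerate}[(1)]
\item $A$ computes $\emptyset'$.
\item Some planar $C^1$ arc with spectrum $\{1\}$ is $N$-computable relative to $A$ and has an $A$-computable length.
\item Some simple planar curve whose spectrum has width less than $1$ is $K$-computable relative to $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). Theorem~\ref{thm-graph} gives a function $g:\IR\to\IR$ whose graph has spectrum $\{1\}$, with $g$ and $g'$ computable relative to $A$. The arc length $t\mapsto\int_0^t\sqrt{1+g'(u)^2}\,du$ is then $A$-computable and strictly increasing, so its inverse is $A$-computable too. This gives (2) for the graph over $[0,1]$. Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm-halting}.
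\end{proof}

We turn to smoothness, with no assumption on computability. A $C^{1,\alpha}$ arc stays very close to its chords over a whole range of scales. If many points along a chord are simple, then the chord is simple, and so is its endpoint. Recovering a line from its simple points is also the idea behind the theorem of N.~Lutz and Stull \cite{LS20}. Here we do it by counting pairs of points.

\begin{thm}\label{thm-holder}
Let $0<\alpha\le1$. The spectrum of every planar $C^{1,\alpha}$ arc has width at least $\alpha/(2+2\alpha)$.
\end{thm}

\begin{proof}
Let $C$ be such an arc, and let $\lambda=1/(1+\alpha)$. Choose any rational numbers $a<\inf\spec(C)$ and $b>\sup\spec(C)$. Since $C$ contains a point with a rational coordinate, $a<1$. We will prove that
\begin{equation}\label{eq-gap}
a\le2b-a\lambda-2(1-\lambda).
\end{equation}
This gives $b-a\ge(1-\lambda)(1-a/2)\ge(1-\lambda)/2$, which implies the theorem.

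By Lemma~\ref{lem-baire} we can pass to a subarc on which $\KC_r(x)\ge ar-c$ for all $r$. We may assume that it is the graph of a $C^{1,\alpha}$ function $g$ over the closure of a half-open dyadic interval $I$. Call a point $t\in I\cap2^{-r}\IZ$ \emph{cheap at precision $r$} if $\KC(\fl{(t,g(t))}{r})<br$. Since $b>\sup\spec(C)$, fact (K3) shows that for every $t\in I$ the point $\fl{t}{r}$ is cheap at precision $r$ for infinitely many $r$. By the Borel--Cantelli lemma, there are infinitely many $r$ for which the proportion of cheap points in $I\cap2^{-r}\IZ$ is at least $r^{-2}$.

Fix a large such $r$. Let $m=\lceil\lambda r\rceil$ and $N=2^{r-m}$. Some dyadic interval $J=[t_0,t_1)\subseteq I$ of length $2^{-m}$ contains at least $N/r^2$ cheap points. Let $w=\fl{(t_0,g(t_0))}{m}$, so that
\begin{equation}\label{eq-w}
\KC(w)\ge am-O(\log r).
\end{equation}
Let $\ell$ be the affine function with $\ell(t_i)=\fl{g(t_i)}{r}$ for $i=0,1$. On $J$, the function $g$ differs from its chord by $O(2^{-m(1+\alpha)})=O(2^{-r})$. Hence there is an integer $L$, independent of $r$, such that every point $(t,y)=\fl{(t,g(t))}{r}$ with $t\in J\cap2^{-r}\IZ$ satisfies
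\[
|(t,y)-w|\le L2^{-m}\qquad\text{and}\qquad|y-\ell(t)|\le L2^{-r}.
\]

Let $P$ be the set of all $z\in2^{-r}\IZ^2$ over $J$ with $|z-w|\le L2^{-m}$ and $\KC(z)<br$. By Lemma~\ref{lem-few},
\[
|P|\le c_Lr^4\,2^{br-\KC(w)}.
\]
Consider the affine functions $\ell'$ whose values at $t_0$ and $t_1$ belong to $2^{-r}\IZ$. Say that $(t,y)\in P$ \emph{supports} $\ell'$ if $|y-\ell'(t)|\le L2^{-r}$. Call $\ell'$ \emph{rich} if it is supported by at least $N/r^2$ points of $P$ with distinct first coordinates. The function $\ell$ is rich, and the rich functions can be enumerated from $w$, $r$ and $m$.

We count them. Let $M=\lfloor N/(3r^2)\rfloor$. A rich function has at least $3M$ supporting points with distinct first coordinates. The first $M$ and the last $M$ of these form $M^2$ pairs whose horizontal distance is at least $M2^{-r}$. Such a pair determines the slope of a function that it supports up to $O(1/M)$. So it determines the values at $t_0$ and $t_1$ up to $O(2^{-m}/M)=O(r^22^{-r})$, and it supports only $O(r^4)$ functions. Hence the number of rich functions is at most
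\[
O(r^4)\,|P|^2/M^2\le r^{O(1)}\,2^{2br-2\KC(w)-2(r-m)}.
\]

The point $(t_0,\ell(t_0))=\fl{(t_0,g(t_0))}{r}$ is determined by $w$, $r$, $m$ and the position of $\ell$ in the enumeration. Using (\ref{eq-w}), we conclude that
\begin{align*}
ar-c\le\KC_r(t_0,g(t_0))&\le\KC(w)+2br-2\KC(w)-2(r-m)+O(\log r)\\
&\le2br-am-2(r-m)+O(\log r).
\end{align*}
Dividing by $r$ and letting $r\to\infty$ gives (\ref{eq-gap}).
\end{proof}

We do not claim that the constant in Theorem~\ref{thm-holder} is optimal. What matters here is that it is positive for every $\alpha>0$, while the width can be zero for $C^1$ arcs.

\section{The Dimension Spectra of Curves}\label{sec-main}

It remains to determine which sets are spectra. Recall that a set of real numbers is \emph{analytic} if it is empty or a continuous image of $\IN^\IN$, and that the image of a Borel set under a Borel function is analytic \cite[Section~14]{Kec95}.

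We first realize the required dimensions on compact subsets of parallel lines. Then we pass an arc through these sets, using Lemma~\ref{lem-fill} so that no unwanted dimension appears in between. The first step combines the familiar dilution of a random sequence with a coding of analytic sets by limits along binary sequences. A similar coding was used by Balka, Elekes and Kiss \cite{BEK21} for the dimensions of microsets.

\begin{lem}\label{lem-pieces}
Let $i\in\{0,\dots,n-1\}$, and let $T\subseteq[i,i+1]$ be an analytic set with a largest element. There are a compact set $Z\subseteq[0,1]$ and a point $y\in[0,1]^{n-1}$ such that $\spec(Z\times\{y\})=T$.
\end{lem}

\begin{proof}
Choose infinite binary sequences $\xi_1,\dots,\xi_n$ such that, for all $m_1,\dots,m_n$,
\begin{equation}\label{eq-random}
\KC(\xi_1{\restriction}m_1,\dots,\xi_n{\restriction}m_n)\ge m_1+\dots+m_n-1 .
\end{equation}
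They exist because, by (K1), the tuples which violate (\ref{eq-random}) have measure at most $1/2$. Let $y$ be the point whose first $i$ coordinates have the binary expansions $\xi_2,\dots,\xi_{i+1}$ and whose other coordinates are $0$.

Let $\omega=(\omega_j)_{j\ge0}$ be any sequence of integers with $0\le\omega_j\le2j+1$. Define $t(\omega)\in[0,1]$ as follows. Its binary digits in the positions $j^2+1,\dots,(j+1)^2$ are the next $\omega_j$ unused digits of $\xi_1$, followed by zeros. Put $m_j=\omega_0+\dots+\omega_{j-1}$. The numbers $\omega_0,\dots,\omega_{j-1}$ can be described by $O(j\log j)$ bits. Given these numbers, the first $j^2$ digits of the coordinates of $(t(\omega),y)$ and the tuple $(\xi_1{\restriction}m_j,\xi_2{\restriction}j^2,\dots,\xi_{i+1}{\restriction}j^2)$ can be computed from each other. By (\ref{eq-random}) and (K3), $\KC_{j^2}(t(\omega),y)=m_j+ij^2+O(j\log j)$. Hence
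\begin{equation}\label{eq-dilute}
\dim(t(\omega),y)=i+\liminf_{j\to\infty}m_j/j^2 .
\end{equation}

Let $f$ be a continuous map from $\IN^\IN$ onto $T-i\subseteq[0,1]$, and let $\tau=\max T-i$. To each binary sequence $\zeta=\zeta_1\zeta_2\cdots$ we assign numbers $\tau_1,\tau_2,\dots$. If $\zeta_l=0$, let $\tau_l=\tau$. If $\zeta_l=1$, write $\zeta_1\cdots\zeta_l=0^{p_1}1\cdots0^{p_q}1$ and let $\tau_l=f(p_1,\dots,p_q,0,0,\dots)$. If $\zeta$ has only finitely many ones, then $\liminf_l\tau_l=\tau$. Otherwise $\zeta=0^{p_1}10^{p_2}1\cdots$, and $\liminf_l\tau_l=f(p_1,p_2,\dots)$, because $f$ is continuous and bounded by $\tau$. Thus $\liminf_l\tau_l$ ranges exactly over $T-i$.

Now define $\omega=\omega(\zeta)$ by $\omega_0=0$ and $\omega_j=\lfloor\tau_l(2j+1)\rfloor$ for $l!\le j<(l+1)!$. Then
\[
m_j=m_{l!}+\tau_l\bigl(j^2-(l!)^2\bigr)+O(j)\qquad\text{for }l!\le j\le(l+1)!.
\]
At $j=(l+1)!$ this gives $m_j/j^2=\tau_l+o(1)$. For the other $j$ in this range it follows that $m_j/j^2$ is, up to $o(1)$, a convex combination of $\tau_{l-1}$ and $\tau_l$. Hence $\liminf_jm_j/j^2=\liminf_l\tau_l$.

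The map $\zeta\mapsto t(\omega(\zeta))$ is continuous, so its range $Z$ is compact. By (\ref{eq-dilute}), the spectrum of $Z\times\{y\}$ is $T$.
\end{proof}

\begin{thm}\label{thm-main}
For $n\ge2$ and $S\subseteq[0,n]$, the following are equivalent.
\begin{enumerate}[(1)]
\item $S$ is the spectrum of a $C^1$ arc in $\IR^n$.
\item $S$ is the spectrum of a curve in $\IR^n$.
\item $S$ is the spectrum of a continuum in $\IR^n$.
\item $S$ is analytic and $S\cap[1,n-1]\ne\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications from (1) to (2) and from (2) to (3) are trivial. The spectrum of a continuum is analytic because $\dim$ is a Borel function, and it meets $[1,n-1]$ by Proposition~\ref{prop-meet}. So (3) implies (4).

Assume (4), and fix $s\in S\cap[1,n-1]$ and a point $(t_*,y_*)\in\IR\times\IR^{n-1}$ of dimension $s$. Each nonempty set $S\cap[i,i+1]$ has a countable cofinal subset. So $S\cap[i,i+1]$ is a countable union of sets $S\cap[i,u]$ with $u\in S\cap[i,i+1]$. Allowing repetitions, we can therefore write $S=\bigcup_{m\ge1}T_m$, where each $T_m$ satisfies the hypothesis of Lemma~\ref{lem-pieces}.

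That lemma gives compact sets $Z_m\times\{y_m\}$ with spectrum $T_m$. By (K4), we can shrink and translate them rationally without changing their spectra. Thus we may assume that
\[
Z_m\subseteq I_m=[t_*+4^{-m},\,t_*+2\cdot4^{-m}]\qquad\text{and}\qquad|y_m-y_*|\le8^{-m}.
\]
Define $h:\IR\to\IR^{n-1}$ to be $y_*$ on $(-\infty,t_*]$, $y_m$ on $I_m$, and $y_1$ to the right of $I_1$. On the gap $[u,v]$ between $I_{m+1}$ and $I_m$ let
\[
h(t)=y_m+(y_{m+1}-y_m)\,\psi\Bigl(\frac{t-u}{v-u}\Bigr),
\]
where $\psi$ is the function from Section~\ref{sec-avoid}. This gap has length $4^{-m}/2$, so $|h'|=O(2^{-m})$ on it. It follows that $h$ is a $C^1$ function, with $h'(t_*)=0$.

The set $Z=\{t_*\}\cup\bigcup_mZ_m$ is compact. Let $g$ be the function which Lemma~\ref{lem-fill} gives for $s$, $Z$ and $h$, and let $C$ be its graph over $[t_*,t_*+1]$. This $C^1$ arc contains all the sets $Z_m\times\{y_m\}$, and all its other points have dimension $s$. Hence $\spec(C)=\{s\}\cup\bigcup_mT_m=S$.
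\end{proof}

Theorem~\ref{thm-main} also holds for the strong dimension. In Lemma~\ref{lem-pieces} one uses the least element of $T$ in place of the largest, and upper limits in place of lower limits. Correspondingly, $S$ is decomposed into sets $S\cap[u,i+1]$. Proposition~\ref{prop-meet} and Lemma~\ref{lem-fill} already cover both dimensions. In the plane, the result takes the following simple form.

\begin{cor}\label{cor-plane}
A set $S\subseteq[0,2]$ is the dimension spectrum of a simple rectifiable planar curve if and only if $S$ is analytic and $1\in S$.\qed
\end{cor}

\end{document}
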